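\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defini}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ReK}{\mathrm{Re}\,K}
\newcommand{\HS}{\mathrm{H.S.}}

\begin{document}

\begin{center}
{\LARGE\bf On the Classification of Quasifree\\[4pt] Representations of $sp(\infty)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
We give a short, self-contained proof of the theorem of Matsui and Shimada which classifies the quasifree representations of the infinite dimensional symplectic Lie algebra up to quasi-equivalence. Sufficiency comes from Kakutani's theorem on product measures, and necessity from the second derivative of one matrix coefficient. No modular theory, purification or finite dimensional approximation is used. The original statement needs a correction when exactly one of the two states is a Fock state, and this case is settled as well.

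\bigskip
\hrule

\section{Introduction}

The subject of this paper is the action of the Lie algebra $sp(\infty)$ by quadratic expressions in a boson field. A quasifree state with two-point function $S$ gives such a representation $q_S$, which has an even part $q_S^+$ and an odd part $q_S^-$. Matsui and Shimada \cite[Theorem 7.1]{MS} classified these parts up to quasi-equivalence by two conditions: the equivalence of two norms, and a Hilbert--Schmidt condition. Their proof passes to a doubled Fock space. It uses Tomita--Takesaki theory, the natural cone, and the implementers and finite dimensional approximations of Araki \cite{Araki}.

The corresponding problem for the CCR algebra has a long history. Fock states were treated by Shale \cite{Shale}, factor states by Araki \cite{Araki} and Van Daele \cite{VanDaele}, and general states by Araki and Yamagami \cite{AY}. Longo \cite{Longo} and Conti and Morsella \cite{CM} studied the criterion in modular terms. The simplest complete proof known to us is the recent one of Caminiti, Capeccia and Sorce \cite{CCS}. It forms the canonical purification by means of the modular conjugation, splits it into a pure and an abelian piece, solves the problem for each piece, and translates the answer back to the given states. We use none of these criteria, since they contain the main difficulty.

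Our argument treats pure, mixed and non-factor states together. For sufficiency, both representations are realized by one formula on the $L^2$ spaces of two equivalent Gaussian measures. For necessity, we take any non-zero intertwiner and expand the logarithm of one of its matrix coefficients to second order. The resulting identity is solved by a geometric series. The passage between $sp(\infty)$ and the Weyl operators rests on the remark that the cosine of a field is a function of its square.

Several ingredients come from earlier work. The form $a_S$ below and its Gaussian measure are, up to a constant, those of Yamagami \cite{Yam1,Yam2}, who showed that transition amplitudes of quasifree states are Hellinger integrals of these measures. The use of equivalent Gaussian measures to intertwine representations of the CCR goes back to Segal \cite{Segal} and Shale \cite{Shale}. Reading a Hilbert--Schmidt condition from a two-particle vector is the classical method for Fock states (see Wald \cite{Wald} and \cite{CCS}). For the dichotomy between quasi-equivalence and disjointness on the CCR algebra, see \cite{MY}. What we contribute is the direct use of these ideas for arbitrary states, in Lemmas \ref{lm:suff}--\ref{lm:series}, and the reduction of Section 3.

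Our main result is Theorem \ref{thm:main}. It differs from the statement in \cite{MS} at one point. If exactly one of the two states is a Fock state, then $q_S^\sigma$ and $q_{S'}^\sigma$ are never quasi-equivalent, although the two conditions of \cite{MS} may hold (Remark \ref{rem:counter}). In every other case we prove the criterion as stated there, and for the full representations $q_S$ we prove it without exception. Separability is not needed.

Sections 2 and 3 fix the notation and relate $sp(\infty)$ to the Weyl operators. Section 4 compares the even and odd parts. The classification is stated and proved in Section 5.

\section{Quasifree States and Weyl Operators}

Let $K\neq0$ be a complex vector space with a non-degenerate hermitian form $\gamma$, antilinear in the first variable. Let $\Gamma$ be an antilinear involution with $\gamma(\Gamma f,\Gamma g)=-\gamma(g,f)$, and write $\ReK$ for its fixed vectors. On $\ReK$ the form $\gamma$ is purely imaginary and antisymmetric. The CCR algebra has generators $B(f)$, linear in $f\in K$, with $B(f)^*=B(\Gamma f)$ and $[B(f)^*,B(g)]=\gamma(f,g)$. Its quasifree states are labelled by the set $\mathfrak S$ of positive semi-definite forms $S$ on $K$ such that
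\begin{equation}\label{eq:S}
S(f,g)-S(\Gamma g,\Gamma f)=\gamma(f,g).
\end{equation}
Let $K_S$ be the completion of $K$ for the inner product $(f,g)_S=S(f,g)+S(\Gamma g,\Gamma f)$. The operator on $K_S$ representing the form $S$ is again called $S$. It satisfies
\[
0\le S\le1,\qquad \Gamma S\Gamma=1-S,\qquad \gamma(f,g)=(f,(2S-1)g)_S .
\]
If it is a projection, $S$ is called a \emph{basis projection} and the state a \emph{Fock state}.

\begin{defini}
\textit{For $S\in\mathfrak S$ put}
\[
a_S(f,g):=\tfrac14\bigl(f,(\sqrt S+\sqrt{1-S})^2g\bigr)_S,\qquad
\kappa_S:=\frac{\sqrt S-\sqrt{1-S}}{\sqrt S+\sqrt{1-S}} .
\]
\end{defini}

We write $a,\kappa$ for $a_S,\kappa_S$, and use primes for the objects attached to a second form $S'$. The inner product $a$ is equivalent to $(\cdot,\cdot)_S$. With respect to it, $\Gamma$ is antiunitary and $\kappa$ is a self-adjoint contraction. Functional calculus gives
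\begin{equation}\label{eq:basic}
\gamma(f,g)=4a(f,\kappa g),\qquad
S(f,g)=a\bigl((1+\kappa)f,(1+\kappa)g\bigr),\qquad
\Gamma\kappa=-\kappa\Gamma .
\end{equation}
Moreover $S$ is a basis projection if and only if $\kappa^2=1$.

Let $L_S$ be the closure of $(1+\kappa)K$ in $(K_S,a)$. Let $\HH_S$ be the boson Fock space over $L_S$, with vacuum $\Omega$ and creation and annihilation operators $b^\dagger(v),b(v)$. By \eqref{eq:basic}, the GNS representation of the quasifree state is
\[
\pi_S(B(f))=b^\dagger((1+\kappa)f)+b((1+\kappa)\Gamma f).
\]
It acts on the dense space $\mathcal D_S$ of polynomials in the fields applied to $\Omega$. The parity operator $Z$ equals $(-1)^n$ on $n$-particle vectors, and its eigenspaces are denoted by $\HH_S^\pm$.

We recall the elementary properties of Fock space (\cite[\S5.2]{BR}, \cite[\S\S19--20]{Par}). The exponential vectors $e(v)=\sum_n v^{\otimes n}/\sqrt{n!}$ are total. The closure $\phi(v)$ of $b^\dagger(v)+b(v)$ is self-adjoint, and has zero kernel if $v\ne0$. The unitaries $e^{i\phi(v)}$ form an irreducible family, depend strongly continuously on $v$, and satisfy
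\begin{equation}\label{eq:fock}
e^{i\phi(v)}e^{i\phi(w)}=e^{-i\,\mathrm{Im}\,a(v,w)}e^{i\phi(v+w)},\qquad
e^{i\phi(v)}\Omega=e^{-\|v\|^2/2}e(iv).
\end{equation}
For $f\in\ReK$ put $W_S(f):=e^{i\phi((1+\kappa)f)}$. Then
\begin{equation}\label{eq:weyl}
W_S(f)W_S(g)=e^{-\gamma(f,g)/2}W_S(f+g),\qquad
\langle\Omega,W_S(f)\Omega\rangle=e^{-S(f,f)/2},
\end{equation}
and $ZW_S(f)Z=W_S(-f)$. The vacuum is cyclic for $W_S$, because $(1+\kappa)\ReK$ has dense complex span in $L_S$. By uniqueness of the GNS construction, a cyclic family obeying the first relation in \eqref{eq:weyl} is determined up to unitary equivalence by its expectation values in the cyclic vector.

Two families of unitaries with the same index set are \emph{quasi-equivalent} ($\sim_q$) if some isomorphism of the generated von Neumann algebras matches them. They are \emph{disjoint} if they have no non-zero intertwiner. All our families are closed under adjoints. We use two general facts \cite[\S5.3]{Dixmier}. Two families are quasi-equivalent if and only if they have unitarily equivalent multiples. A family is quasi-equivalent to its restriction to any invariant subspace which is cyclic for the commutant.

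\section{Bilinear Hamiltonians and Even Weyl Operators}

The Lie algebra $sp(\infty)$ consists of the finite rank operators $H$ on $K$ with $\Gamma H\Gamma=-H$ and $\gamma(Hf,g)=\gamma(f,Hg)$. Such an operator has the form $H=\sum_j\gamma(g_j,\cdot)f_j$, and one sets $q(H):=\frac12\sum_jB(f_j)B(g_j)^*$.

Expand the $f_j,g_j$ in linearly independent vectors $e_k\in\ReK$, so that $H=\sum h_{kl}\gamma(e_l,\cdot)e_k$. The two conditions on $H$ say that the matrix $(h_{kl})$ is real and hermitian. After diagonalizing it, we see that the $q(H)$ are exactly the finite sums
\begin{equation}\label{eq:squares}
\textstyle\sum_j c_jB(f_j)^2,\qquad c_j\in\mathbf R,\quad f_j\in\ReK .
\end{equation}
The operator $q_S(H):=\pi_S(q(H))$ is essentially self-adjoint on $\mathcal D_S$, which consists of analytic vectors for it \cite[Theorem X.39]{RS}. Put
\[
Q_S(H):=\exp\bigl(i\,\overline{q_S(H)}\bigr),\qquad \MM_S:=\{Q_S(H)\mid H\in sp(\infty)\}'' .
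\]
These operators commute with $Z$, and $q_S^\sigma$ denotes the part of $q_S$ in $\HH_S^\sigma$, for $\sigma=\pm$. As in \cite{MS}, all notions of equivalence for $q_S$ and $q_S^\sigma$ refer to the unitaries $Q_S(H)$. Finally, let
\[
C_S(f):=\tfrac12\bigl(W_S(f)+W_S(-f)\bigr),\qquad f\in\ReK .
\]

\begin{lm}\label{lm:cos}
\textit{A bounded operator $u:\HH_S\to\HH_{S'}$ intertwines $Q_S$ with $Q_{S'}$ if and only if it intertwines $C_S$ with $C_{S'}$. In particular, $\MM_S=\{C_S(f)\mid f\in\ReK\}''$.}
\end{lm}

\begin{proof}
Let $q(H)=B(f)^2$ and $\phi=\phi((1+\kappa)f)$. Then $Q_S(tH)=e^{it\phi^2}$ and $C_S(tf)=\cos t\phi$. Intertwining either of these families for all $t\in\mathbf R$ amounts to intertwining the spectral projections of $|\phi|$. This proves the ``only if'' part, and the ``if'' part for a single square.

Trotter's formula \cite[Theorem VIII.31]{RS} states that $(e^{iA_1/n}e^{iA_2/n})^n$ converges strongly to $\exp(i\,\overline{A_1+A_2})$ when $A_1,A_2$ are self-adjoint and their sum is essentially self-adjoint. Hence
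\[
Q_S(H_1+H_2)=\mathop{\text{s-lim}}_{n\to\infty}\bigl(Q_S(H_1/n)Q_S(H_2/n)\bigr)^n ,
\]
and likewise for $S'$. Induction on the number of terms in \eqref{eq:squares} finishes the proof.
\end{proof}

\begin{lm}\label{lm:reduce}
\begin{enumerate}
\item \textit{If $W_S\sim_qW_{S'}$, then $q_S\sim_qq_{S'}$.}
\item \textit{If $q_S$ and $q_{S'}$ are not disjoint, then $W_S$ and $W_{S'}$ are not disjoint.}
\end{enumerate}
\end{lm}

\begin{proof}
(1) Apply Lemma \ref{lm:cos} to the matrix entries of a unitary equivalence between multiples of $W_S$ and $W_{S'}$.

(2) There is a non-zero intertwiner $u$ from some $q_S^\sigma$ to some $q_{S'}^{\sigma'}$. By polar decomposition we may take it to be a partial isometry. Choose a unit vector $\eta$ in its initial space and put $\eta'=u\eta$. Both vectors have definite parity, so Lemma \ref{lm:cos} gives
\[
\langle\eta,W_S(f)\eta\rangle=\langle\eta,C_S(f)\eta\rangle
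=\langle\eta',C_{S'}(f)\eta'\rangle=\langle\eta',W_{S'}(f)\eta'\rangle .
\]
Thus $\eta$ and $\eta'$ generate unitarily equivalent subrepresentations of $W_S$ and $W_{S'}$.
\end{proof}

\section{Structure of the Even and Odd Parts}

\begin{lm}\label{lm:parity}
\begin{enumerate}
\item \textit{If $S$ is a basis projection, then $W_S$ is irreducible and $\MM_S=\mathcal B(\HH_S^+)\oplus\mathcal B(\HH_S^-)$.}
\item \textit{If $S$ is not a basis projection, then $q_S^+$ and $q_S^-$ are unitarily equivalent.}
\end{enumerate}
\textit{Consequently, for either sign $\sigma$, we have $q_S^\sigma\sim_qq_S$ if and only if $S$ is not a basis projection.}
\end{lm}

\begin{proof}
(1) Here $1+\kappa=2S$, and $v=S(v+\Gamma v)$ for $v\in L_S=SK_S$. So $(1+\kappa)\ReK$ is dense in $L_S$, and $W_S$ is irreducible. The span of the $W_S(f)$ is therefore weakly dense in $\mathcal B(\HH_S)$. The weakly continuous map $A\mapsto\frac12(A+ZAZ)$ sends it onto the span of the $C_S(f)$. Now use Lemma \ref{lm:cos}.

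(2) The operator $1-\kappa^2$ is non-zero, self-adjoint and commutes with $\Gamma$. Choose $g\in\ReK_S$ with $(1-\kappa^2)^2g\ne0$. Then $v=(1+\kappa)(1-\kappa)^2g$ is a non-zero vector of $L_S$, and
\[
a\bigl((1+\kappa)f,v\bigr)=a\bigl(f,(1-\kappa^2)^2g\bigr)\in\mathbf R\qquad(f\in\ReK).
\]
By \eqref{eq:fock}, the unitary $\operatorname{sgn}\phi(v)$ commutes with $W_S$, and hence with $\MM_S$. It anticommutes with $Z$, so it exchanges $\HH_S^+$ and $\HH_S^-$.

For the last assertion, note that in case (1) $q_S^\sigma$ generates a factor and $q_S$ does not. In case (2), $q_S$ is a multiple of $q_S^\sigma$.
\end{proof}

\section{The Quasi-equivalence Criterion}

When the norms $\|\cdot\|_S$ and $\|\cdot\|_{S'}$ on $K$ are equivalent, we identify $K_S$ with $K_{S'}$. We then define a bounded invertible operator $R$ on $K_S$ by
\[
a_{S'}(f,g)=a_S(f,Rg).
\]
The Hilbert--Schmidt property of an operator or a form does not depend on the choice among equivalent inner products.

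\begin{thm}\label{thm:main}
\textit{Let $S,S'\in\mathfrak S$ and $\sigma=\pm$. Consider the following conditions.}
\begin{enumerate}
\item[(1)] \textit{The norms $\|\cdot\|_S$ and $\|\cdot\|_{S'}$ on $K$ are equivalent.}
\item[(2)] \textit{$1-R$ is a Hilbert--Schmidt operator on $K_S$.}
\item[(3)] \textit{Either both of $S,S'$ are basis projections, or neither is.}
\end{enumerate}
\textit{The representations $q_S$ and $q_{S'}$ are quasi-equivalent if} (1) \textit{and} (2) \textit{hold, and are disjoint otherwise. The representations $q_S^\sigma$ and $q_{S'}^\sigma$ are quasi-equivalent if and only if} (1), (2) \textit{and} (3) \textit{hold.}
\end{thm}

\begin{remark}\label{rem:same}
In \cite{MS}, condition (2) is written for the operator
\[
1-\rho(S)e^{-\chi(S)}e^{\chi(S')}\rho(S'),
\]
where $\chi(S)=\tanh^{-1}2\sqrt{S(1-S)}$ and $\rho(S)=(2S-1)^{-1}|2S-1|$. This is the same operator. Indeed,
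\[
\rho(S)e^{-\chi(S)}=\frac{2S-1}{1+2\sqrt{S(1-S)}}=\kappa ,\qquad e^{\chi(S')}\rho(S')=\kappa'^{-1},
\]
and the first formula in \eqref{eq:basic} gives $\kappa=R\kappa'$. So the operator of \cite{MS} agrees with $1-R$ on its dense domain. The definitions of $\chi$ and $\rho$ presuppose that $\frac12$ is not an eigenvalue of $S$ or $S'$, that is, that $\gamma$ stays non-degenerate on the completion. Theorem \ref{thm:main} does not need this assumption.
\end{remark}

We begin with sufficiency. It uses two classical facts on product measures.
\begin{itemize}
\item (Kakutani \cite{Kakutani}) Countable products $\bigotimes\mu_j$ and $\bigotimes\mu_j'$ of probability measures, with $\mu_j$ equivalent to $\mu_j'$ for each $j$, are equivalent if $\prod_j\int\sqrt{d\mu_j\,d\mu_j'}>0$.
\item (Cameron--Martin \cite[\S2.4]{Bogachev}) If $\mu$ is a product of standard normal laws and $\tau\in\ell^2$, then $\mu(\cdot+\tau)$ has density $\exp(-\sum\tau_j\omega_j-\frac12\sum\tau_j^2)$ with respect to $\mu$ at the point $\omega$.
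\end{itemize}

\begin{lm}\label{lm:suff}
\textit{Assume} (1) \textit{and} (2). \textit{Then $W_S\sim_qW_{S'}$, and there is an intertwiner $u$ from $W_S$ to $W_{S'}$ with $\langle\Omega',u\Omega\rangle\ne0$.}
\end{lm}

\begin{proof}
The operator $R$ is positive for $a$ and commutes with $\Gamma$. By (2), the real Hilbert space $\ReK_S$ has an $a$-orthonormal basis $(e_j)_{j\in J}$ with
\[
Re_j=\lambda_je_j,\qquad\lambda_j>0,\qquad\textstyle\sum_j(\lambda_j-1)^2<\infty .
\]
Let $\mu$ and $\mu'$ be the products on $\mathbf R^J$ of the centred normal laws of variance $1$ and $\lambda_j$ respectively. The $j$th integral in Kakutani's theorem is
\[
\bigl(2\sqrt{\lambda_j}/(1+\lambda_j)\bigr)^{1/2}=1-O\bigl((\lambda_j-1)^2\bigr),
\]
so $\mu$ and $\mu'$ are equivalent. If $J$ is uncountable, only countably many coordinates are involved here and in each translation below.

For $f\in\ReK_S$ define
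\[
\ell_f(\omega):=\sum_ja(e_j,f)\,\omega_j,\qquad
\tau_f:=\bigl(-\tfrac i2\gamma(e_j,f)\bigr)_{j\in J}.
\]
The series converges almost everywhere, and under $\mu$ the $\ell_f$ are centred Gaussian variables with covariance $a$. By \eqref{eq:basic}, $\tau_f$ is the coordinate sequence of $-2i\kappa f\in\ReK_S$, so it is real and square summable. The unitaries
\begin{equation}\label{eq:T}
(T_f\psi)(\omega):=\psi(\omega+\tau_f)\Bigl(\frac{d\mu(\cdot+\tau_f)}{d\mu}(\omega)\Bigr)^{1/2}
\end{equation}
on $L^2(\mu)$ satisfy $T_fT_g=T_{f+g}$ and $T_fe^{i\ell_g}=e^{\gamma(g,f)/2}e^{i\ell_g}T_f$. For $f\in\ReK$ put
\[
U(f):=e^{i\ell_f}T_f,\qquad \widetilde U(f):=e^{i\ell_f}T_{-f}.
\]
It follows that $U$ obeys the first relation in \eqref{eq:weyl}, that $U(f)$ commutes with every $\widetilde U(g)$, and that $\widetilde U(f)U(f)=e^{2i\ell_f}$.

The Cameron--Martin formula gives $T_f1=\exp(\ell_{i\kappa f}-a(\kappa f,\kappa f))$. The variables $\ell_f$ and $\ell_{i\kappa f}$ are independent, since $4a(f,\kappa f)=\gamma(f,f)=0$. Therefore
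\[
\langle1,U(f)1\rangle=e^{-a(f,f)/2}\,e^{-a(\kappa f,\kappa f)/2}=e^{-S(f,f)/2}.
\]
So there is an isometry $V:\HH_S\to L^2(\mu)$ which intertwines $W_S$ with $U$ and sends $\Omega$ to $1$. The functions $\widetilde U(f)U(f)1=e^{2i\ell_f}$, $f\in\ReK$, are total in $L^2(\mu)$, because $\ReK$ is dense in $\ReK_S$. Hence the range of $V$ is cyclic for the commutant of $U$, and $W_S\sim_qU$.

Now repeat the construction for $S'$, with the $a'$-orthonormal basis $\lambda_j^{-1/2}e_j$ and the coordinates $\lambda_j^{-1/2}\omega_j$, which are standard normal under $\mu'$. The functions $\ell_f$ and the translations of $\mathbf R^J$ come out the same as before. The only change is that $\mu'$ replaces $\mu$ in \eqref{eq:T}. We obtain a family $U'\sim_qW_{S'}$ on $L^2(\mu')$. By the chain rule, multiplication by $\psi_0=(d\mu'/d\mu)^{1/2}$ is a unitary from $L^2(\mu')$ to $L^2(\mu)$ carrying $U'$ to $U$. Thus $W_S\sim_qW_{S'}$.

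We also obtain an isometry $V':\HH_{S'}\to L^2(\mu)$ which intertwines $W_{S'}$ with $U$ and sends $\Omega'$ to $\psi_0$. The intertwiner $u=V'^*V$ has $\langle\Omega',u\Omega\rangle=\int\psi_0\,d\mu>0$.
\end{proof}

We turn to necessity. Under (1), two commuting operators $x,y$ act on the bounded sesquilinear forms on $K_S$ by
\[
(xF)(f,h):=F(\kappa f,h),\qquad (yF)(f,h):=F(f,\kappa'h).
\]

\begin{lm}\label{lm:hessian}
\textit{Suppose that $W_S$ and $W_{S'}$ are not disjoint. Then} (1) \textit{holds, and there are Hilbert--Schmidt forms $X,Y$ on $K_S$ such that}
\begin{equation}\label{eq:XY}
S'-S=(1-x)X+(1-y)Y .
\end{equation}
\end{lm}

\begin{proof}
Write $W,W'$ for $W_S,W_{S'}$. Let $u\ne0$ intertwine them, and put
\[
m(f):=\langle\Omega',uW(f)\Omega\rangle=\langle W'(-f)\Omega',u\Omega\rangle,\qquad f\in\ReK .
\]
Both vacua are cyclic, and $\langle W'(h)\Omega',uW(f)\Omega\rangle$ is a multiple of $m(f-h)$. So $m$ does not vanish identically. After scaling $u$, we have $m(g)=1$ for some $g$.

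Suppose that $f_n\in\ReK$ satisfy $\|f_n\|_S\to0$ and $\|f_n\|_{S'}\to\infty$. The first expression for $m$ gives $m(g+f_n)\to1$. On the other hand, the unit vectors $e^{-\|v\|^2/2}e(iv)$ tend weakly to $0$ as $\|v\|\to\infty$, as one sees by testing against exponential vectors. So the second expression gives $m(g+f_n)\to0$, a contradiction. Thus $\|\cdot\|_{S'}$ is dominated by a multiple of $\|\cdot\|_S$ on $\ReK$, and hence on $K$. The same argument applies to $u^*$, and (1) follows.

Next put $\xi=W(g)^*u^*\Omega'$ and $\xi'=uW(g)\Omega$. Both vectors have vacuum component $1$. By \eqref{eq:weyl}, for $f\in\ReK$ and $t\in\mathbf R$,
\begin{equation}\label{eq:twosides}
\langle\xi,W(tf)\Omega\rangle=e^{-t\gamma(g,f)}\,\overline{\langle\xi',W'(-tf)\Omega'\rangle}.
\end{equation}
Let $\xi_n$ be the $n$-particle component of $\xi$. Put $\zeta=\sqrt2\,\xi_2-\xi_1\otimes\xi_1$, a symmetric tensor in the Hilbert space $L_S\otimes L_S\subset K_S\otimes K_S$. With $v=(1+\kappa)f$, formula \eqref{eq:fock} yields
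\[
\log\langle\xi,W(tf)\Omega\rangle
=it\langle\xi_1,v\rangle-\frac{t^2}{2}\bigl(S(f,f)+\langle\zeta,v\otimes v\rangle\bigr)+O(t^3).
\]
Define $\zeta'$ and $v'$ in the same way from $\xi'$ and $\kappa'$. Comparing the coefficients of $t^2$ in the logarithm of \eqref{eq:twosides}, we find
\begin{equation}\label{eq:diag}
S'(f,f)-S(f,f)=\langle\zeta,v\otimes v\rangle-\langle v'\otimes v',\zeta'\rangle .
\end{equation}
The sesquilinear forms
\[
X(f,h):=\langle\zeta,\Gamma f\otimes(1+\kappa)h\rangle,\qquad
Y(f,h):=-\langle(1+\kappa')f\otimes\Gamma h,\zeta'\rangle
\]
are Hilbert--Schmidt, because $\zeta$ and $\zeta'$ have finite norm. We have $\Gamma(1-\kappa)=(1+\kappa)\Gamma$, and likewise for $\kappa'$. So \eqref{eq:diag} says that the two sides of \eqref{eq:XY} agree at $(f,f)$ for $f\in\ReK$. Both sides are symmetric on $\ReK$, the left by \eqref{eq:S} and the right by the symmetry of $\zeta$ and $\zeta'$. Polarization, sesquilinearity and continuity now give \eqref{eq:XY}.
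\end{proof}

\begin{lm}\label{lm:series}
\textit{Assume} (1), \textit{and assume that \eqref{eq:XY} holds with Hilbert--Schmidt forms $X,Y$. Then} (2) \textit{holds.}
\end{lm}

\begin{proof}
Put $D=S'-S$ and $\delta=a'-a$. We must show that the form $\delta$ is Hilbert--Schmidt. By \eqref{eq:basic},
\begin{equation}\label{eq:xa}
xa=\gamma/4=ya' .
\end{equation}
Hence $S=a+\gamma/2+x^2a=a+\gamma/2+xy\,a'$, and similarly $S'=a'+\gamma/2+xy\,a$. Subtracting, we get
\begin{equation}\label{eq:D}
D=(1-xy)\,\delta .
\end{equation}

We measure Hilbert--Schmidt norms with $a$ in the first variable and $a'$ in the second. Then $x$ and $y$ are commuting self-adjoint contractions on the Hilbert space of Hilbert--Schmidt forms. So the norm of a polynomial in $x,y$ is at most its maximum modulus on the square $[-1,1]^2$.

The conjugation $\bar F(f,h):=\overline{F(\Gamma f,\Gamma h)}$ preserves this norm and anticommutes with $x$ and $y$. It fixes $D$, by \eqref{eq:S}. Thus \eqref{eq:XY} also gives $D=(1+x)\bar X+(1+y)\bar Y$. Multiply \eqref{eq:XY} by $1+x$, multiply the conjugate identity by $1-x$, and add:
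\[
2D=(1-x^2)(X+\bar X)+(1+x)(1-y)Y+(1-x)(1+y)\bar Y .
\]
On the square, each of the three coefficients lies between $0$ and $2(1-xy)$. Indeed, $1-x^2\le2(1-|x|)\le 2(1-xy)$, and the other two are non-negative with sum $2(1-xy)$.

For even $N$, the polynomial $p_N=\sum_{n<N}(xy)^n$ satisfies $p_N\ge0$ and $(1-xy)p_N\le1$ on the square. By \eqref{eq:D}, it follows that
\[
\bigl\|\delta-(xy)^N\delta\bigr\|_{\HS}=\|p_ND\|_{\HS}\le2\|X\|_{\HS}+2\|Y\|_{\HS}.
\]
As $N\to\infty$ through even values, $\kappa^N$ and $\kappa'^N$ converge strongly to the projections $E$ and $E'$ onto $\ker(1-\kappa^2)$ and $\ker(1-\kappa'^2)$. By Fatou's lemma, the form $\delta-\delta(E\,\cdot,E'\cdot)$ is Hilbert--Schmidt.

Finally, let $\kappa f=\varepsilon f$ and $\kappa'h=\varepsilon'h$ with $\varepsilon,\varepsilon'\in\{\pm1\}$. If $\varepsilon\neq\varepsilon'$, then $D(f,h)=2\delta(f,h)$ by \eqref{eq:D}. If $\varepsilon=\varepsilon'$, then $D(f,h)=0$ by \eqref{eq:D} and $\delta(f,h)=0$ by \eqref{eq:xa}. So $\delta(E\,\cdot,E'\cdot)=\frac12D(E\,\cdot,E'\cdot)$, which is Hilbert--Schmidt by \eqref{eq:XY}.
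\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (1) and (2) hold, then $q_S\sim_qq_{S'}$ by Lemmas \ref{lm:suff} and \ref{lm:reduce}(1). If $q_S$ and $q_{S'}$ are not disjoint, then (1) and (2) hold by Lemmas \ref{lm:reduce}(2), \ref{lm:hessian} and \ref{lm:series}. This is the first assertion.

Suppose that $q_S^\sigma\sim_qq_{S'}^\sigma$. Then $q_S$ and $q_{S'}$ are not disjoint, so (1) and (2) hold and $q_S\sim_qq_{S'}$. Hence $q_S^\sigma\sim_qq_S$ if and only if $q_{S'}^\sigma\sim_qq_{S'}$. By Lemma \ref{lm:parity}, this is condition (3).

Conversely, assume (1), (2) and (3). If neither form is a basis projection, Lemma \ref{lm:parity} gives
\[
q_S^\sigma\sim_qq_S\sim_qq_{S'}\sim_qq_{S'}^\sigma .
\]
If both are basis projections, then $W_S$ and $W_{S'}$ are irreducible. By Schur's lemma, the intertwiner $u$ of Lemma \ref{lm:suff} is a multiple of a unitary, and it spans the space of intertwiners. The operator $Z'uZ$ is another intertwiner with the same non-zero matrix element between the vacua, so $Z'uZ=u$. Thus $u$ maps $\HH_S^\sigma$ onto $\HH_{S'}^\sigma$. By Lemma \ref{lm:cos}, $q_S^\sigma$ and $q_{S'}^\sigma$ are unitarily equivalent.
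\end{proof}

\begin{remark}\label{rem:counter}
Condition (3) is absent from \cite[Theorem 7.1]{MS}, because Lemma 7.8 of that paper asserts that it follows from (1) and (2). It does not. Let $S$ be a basis projection with $K=K_S$, and take a unit vector $e\in SK$. Let $P$ be the orthogonal projection onto the span of $e$ and $\Gamma e$, and put
\[
S'(f,g):=S(f,g)+(f,Pg)_S .
\]
Since $P$ commutes with $\Gamma$, we have $S'\in\mathfrak S$, and $(f,g)_{S'}=(f,(1+2P)g)_S$. The operator $S'$ has the eigenvalues $\frac23$ and $\frac13$ on $e$ and $\Gamma e$, and equals $S$ on $(1-P)K$. So (1) holds and $1-R$ has rank at most two, but $S'$ is not a basis projection. In this example $q_S^\sigma$ is irreducible, whereas $q_{S'}^\sigma\sim_qq_S^+\oplus q_S^-$ does not generate a factor.
\end{remark}

\end{document}
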